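\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1.}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[3D MHD System on Periodic Boxes without Symmetry]
{3D Viscous MHD System without Magnetic Diffusion on Periodic Boxes: Sharp Stability without Symmetry}
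\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the three dimensional incompressible viscous MHD system without magnetic diffusion on $\T^3$, near the constant field $e_3$ and with no symmetry assumption. For $s>2$, a perturbation of size $\varepsilon$ in $H^s$ remains of size $O(\varepsilon)$ up to the time $c/(\varepsilon\omega)$, where $\omega$ measures the failure of the initial field lines to close. If all field lines close after one turn, the solution is global and relaxes to a vertical field at the optimal rate. No other small data relax to a nonvanishing vertical field. This contains the theorem of Pan, Zhou and Zhu for symmetric data in $H^{11}$. We also prove that both the time scale and the condition $s>2$ are optimal for the stability estimate.
\end{abstract}

\maketitle

\section{Introduction}

A viscous, incompressible and perfectly conducting fluid in a periodic box is described by the magnetohydrodynamic (MHD) system
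\begin{equation}\label{mhd}
\begin{cases}
B_t+u\cdot\nabla B=B\cdot\nabla u,\\
u_t+u\cdot\nabla u-\Delta u+\nabla p=B\cdot\nabla B,\\
\nabla\cdot u=\nabla\cdot B=0,\\
u(0,x)=u_0(x),\quad B(0,x)=B_0(x),
\end{cases}
\qquad x\in\T^3=(\R/2\pi\Z)^3 .
\end{equation}
Here $u$ is the velocity, $B$ the magnetic field and $p$ the total pressure. Near the equilibrium $(0,e_3)$, viscosity and magnetic tension together damp the part of $B$ that varies along the field. The rest of $B$ is not damped at all.

In the whole space, global small solutions near a constant field were obtained by Lin, Xu and Zhang \cite{LXZ} in two dimensions, and by Xu and Zhang \cite{XZ} and Abidi and Zhang \cite{AZ} in three. Tan and Wang \cite{TW} treated a slab. On $\T^3$, Chen, Zhang and Zhou \cite{CZZ} proved stability when the background field is Diophantine; see also Jiang and Jiang \cite{JJ} and Zhao \cite{Zh}. The field $e_3$ is not Diophantine. For this field, Pan, Zhou and Zhu \cite{PZZ} proved global existence for data that are small in $H^{11}$ and satisfy
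\begin{equation}\label{sym}
u_{0,h},\ B_{0,3}\ \text{ are even in }x_3,\qquad u_{0,3},\ B_{0,h}\ \text{ are odd in }x_3 .
\end{equation}
The subscript $h$ denotes the first two components. Their estimate allows the highest norm to grow in time, and they asked which other conditions could replace \eqref{sym}. To our knowledge the lowest regularity reached so far is $H^{9/2+}$, in the work of Jiu, Xie and Yan \cite{JXY}, who also assume a symmetry. On $\T^2$ no symmetry is needed; see Cai, Han and Zhao \cite{CHZ}.

In this paper we treat all small data on $\T^3$. We identify the quantity that controls the time of stability, the exact condition that replaces \eqref{sym}, and the optimal Sobolev index.

We write $b=B-e_3$ and assume that $u_0,B_0$ are divergence free with
\begin{equation}\label{data}
\int_{\T^3}u_0\,dx=0,\qquad \|u_0\|_{H^s}+\|b_0\|_{H^s}\le\varepsilon .
\end{equation}
Let $s>2$ and let $\varepsilon$ be small. For $x_h,a\in\R^2$ with $|a|\le1$, the equation
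\begin{equation}\label{lines}
\gamma'(z)=\frac{B_{0,h}(\gamma(z),z)-a}{B_{0,3}(\gamma(z),z)},\qquad \gamma(0)=x_h,
\end{equation}
has a unique solution, because $\nabla_hb_0\in L^2_{x_3}L^\infty_{x_h}$. For $a=0$ its graph is a field line of $B_0$. By Proposition \ref{straight} below, there is exactly one value $a=V(x_h)$ for which $\gamma(2\pi)=x_h$. We call $V$ the \emph{drift} of $B_0$ and set
\begin{equation}\label{omega}
\omega=\|V\|_{H^{s-1}(\T^2)} .
\end{equation}
One always has $\omega\lesssim\varepsilon$, and $\omega=0$ if and only if every field line closes after one vertical turn.

The main result is the following.

\begin{theorem}\label{thm1}
Let $s>2$. There are $\varepsilon_0,c,C>0$, depending only on $s$, such that the following holds for all data satisfying \eqref{data} with $0<\varepsilon\le\varepsilon_0$.
\begin{enumerate}
\item[(i)] The system \eqref{mhd} has a unique solution for $0\le t\le c/(\varepsilon\omega)$, and on this interval
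\begin{equation}\label{stab}
\|u(t)\|_{H^s}+\|b(t)\|_{H^s}\le C\varepsilon .
\end{equation}
The solution is smooth if the data are smooth.
\item[(ii)] If $\omega=0$, the solution is global, \eqref{stab} holds for all $t\ge0$, and $(u,B)$ converges in $H^s$ to an equilibrium $(0,B_\infty)$ with $B_\infty=\beta_\infty(x_h)e_3$ and $\beta_\infty>0$. Moreover, for $\max(0,3-s)\le r\le s$,
\begin{equation}\label{decay}
\|u(t)\|_{H^r}+\|B(t)-B_\infty\|_{H^r}\le C\varepsilon(1+t)^{-(s-r)/2}.
\end{equation}
\item[(iii)] Conversely, if the solution is global and $B(t_j)$ converges uniformly to a nowhere vanishing vertical field along some sequence of times $t_j$, then $\omega=0$.
\end{enumerate}
\end{theorem}

Neither the time in (i) nor the range of $s$ can be improved. In the next statement $u_0=0$, and $B_0$ is smooth and divergence free with mean value $e_3$.

\begin{theorem}\label{thm2}
\begin{enumerate}
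\item[(i)] Let $s>2$. There is $c_1>0$ with the following property. If $0<\varepsilon\le\varepsilon_0$, $0<\omega_0\le c_1\varepsilon$ and $c_1^{-1}\le T\le c_1\omega_0^{-2}$, then there is $B_0$ with $\|b_0\|_{H^s}\le\varepsilon$ and $\omega_0/2\le\omega\le\omega_0$ whose solution is global and satisfies
\[
\|b(T)\|_{H^s}\ge c_1\varepsilon\cdot\varepsilon\omega_0T .
\]
\item[(ii)] Let $3/2<s\le2$ and $\varepsilon,M>0$. There is $B_0$ satisfying \eqref{sym} and $\|b_0\|_{H^s}\le\varepsilon$ such that $\|u(t)\|_{H^s}+\|b(t)\|_{H^s}>M$ at some time $t$ in the interval of existence.
\end{enumerate}
\end{theorem}

\begin{remark}
If $B_0$ satisfies \eqref{sym}, the solutions of \eqref{lines} with $a=0$ are even, by uniqueness. Hence $\gamma(\pi)=\gamma(-\pi)$, so $\gamma$ is periodic and $\omega=0$. Thus Theorem \ref{thm1}(ii) contains the theorem of \cite{PZZ}, with $H^{11}$ replaced by $H^{2+}$, with no growth of the highest norm, and with no symmetry of $u_0$. The condition $\omega=0$ is much weaker than \eqref{sym}, since it is preserved when $B_0$ is transported by a volume preserving diffeomorphism close to the identity.

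As in \cite{PZZ}, we have normalized the background field. A field $\alpha e_3$ with $\alpha\neq0$ corresponds by scaling to the viscosity $1/|\alpha|$, which changes only the constants in the proof. The condition on the mean of $u_0$ is a choice of Galilean frame.
\end{remark}

\begin{remark}
The exponent in \eqref{decay} is optimal. Let $\nu\simeq n^{-2}$ be the smaller root of $\nu^2-(n^2+1)\nu+1=0$. Then
\[
(u,b)=\sigma n^{-s}e^{-\nu t}\sin(nx_2)\,\big(\nu\cos x_3\,e_1,\ \sin x_3\,e_1\big)
\]
is an exact solution of size $\simeq\sigma$ with $B_\infty=e_3$, and $\|b(t)\|_{H^r}\simeq\sigma t^{-(s-r)/2}$ at $t=n^2$.
\end{remark}

\begin{remark}
Theorem \ref{thm2} shows that the estimate \eqref{stab} fails. It does not show that singularities form. We do not decide whether all small solutions are global when $\omega\ne0$ or $s\le2$. As explained in \cite{PZZ}, the first question contains the global regularity problem on $\T^2$ near the zero magnetic field.
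\end{remark}

We now describe the proofs. Following \cite{LXZ,XZ,AZ}, we use Lagrangian coordinates adapted to the magnetic field. On $\T^3$ the field lines cannot in general be straightened, so we straighten the closed curves given by \eqref{lines} instead. Each curve is parametrized according to its own period, as is done in two dimensions in \cite{CHZ}. The displacement then has one more vertical derivative than $b$. Its gradient therefore lies in an algebra as soon as $s>2$, although $B$ need not be Lipschitz.

The drift produces source terms that do not decay. They drive a vertical shear of size $\varepsilon\omega t$, which becomes much larger than $\varepsilon$. To keep the bound $O(\varepsilon)$ for $b$, we give the vertical derivative a large weight $\Lambda\simeq\varepsilon^{-1}$ in all Lagrangian norms.

Part (iii) uses the action of closed field lines, a classical ideal invariant (see Yeates and Hornig \cite{YH}), together with a finite dimensional reduction of the kind used by Moser \cite{Mo}. Theorem \ref{thm2} uses the idea of Bourgain and Li \cite{BL} that a large Lagrangian deformation inflates high frequency perturbations. The solutions in Theorem \ref{thm2}(i) are independent of $x_3$, like the examples of growth in \cite{BFV}.

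\section{Energy estimate and the proofs of the main results}

\subsection{Preliminary}

We use $\|f\|_{H^\rho}=\|(1-\Delta)^{\rho/2}f\|_{L^2}$ and $\la k\ra=(1+|k|^2)^{1/2}$, and we write $\bar f$ for the average of $f$ in the third variable. On nonzero frequencies, $\PP$ and $\QQ$ are the projections onto divergence free fields and gradients. Both vanish on constants.

We need two known facts.
\begin{itemize}
\item For $s>3/2$ and divergence free data in $H^s$, the system \eqref{mhd} has a unique maximal solution $u,B\in C([0,T_*);H^s)$ with $u\in L^2_{\rm loc}([0,T_*);H^{s+1})$. Its $H^s$ norm is unbounded if $T_*<\infty$. This is proved in \cite{FMRR} by an energy method that applies equally on the torus. Smoothness persists, since every higher energy obeys a Gronwall inequality with coefficient $C(\|\nabla u\|_{L^\infty}+\|B\|_{L^\infty}^2)$.
\item The flow of a vector field in $L^1(0,T;H^m)$, $m>5/2$, is a continuous curve of $H^m$ diffeomorphisms \cite{BV}.
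\end{itemize}
Thus the flow $\Phi_t$ of $u$ is continuous in $H^{s+1}$. It preserves volume, and the first equation of \eqref{mhd} gives
\begin{equation}\label{frozen}
B(t,\Phi_t(x))=\nabla\Phi_t(x)B_0(x).
\end{equation}
The mean values of $u$ and $B$ are conserved.

For a parameter $\Lambda\ge1$ we define
\[
\|f\|_{\HH^\rho}^2=\|f\|_{H^\rho}^2+\Lambda^2\|\partial_3f\|_{H^\rho}^2 .
\]
Given a time interval $I$, let $[f]_p$ be the function on $\T^3$ with Fourier coefficients $\|\hat f(\cdot,k)\|_{L^p(I)}$. In the manner of Chemin and Lerner \cite{CL}, we set
\[
\|f\|_{p,\rho}=\|[f]_p\|_{\HH^\rho}.
\]
By Minkowski's inequality,
\[
\|f\|_{1,\rho}\le\|f\|_{L^1\HH^\rho},\qquad \|f\|_{2,\rho}=\|f\|_{L^2\HH^\rho},\qquad \|f\|_{L^\infty\HH^\rho}\le\|f\|_{\infty,\rho}.
\]
Until the end of the proof of Theorem \ref{thm1}, implicit constants depend only on the Sobolev index. In particular they do not depend on $\Lambda$ or $I$.

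\begin{proposition}\label{product}
Let $r>1$ and $|\rho|\le r$. Then $\sum_k|\hat f(k)|\lesssim\|f\|_{\HH^r}$, and
\begin{gather}
\|fg\|_{H^\rho}\lesssim\min\big(\|f\|_{\HH^r}\|g\|_{H^\rho},\ \|f\|_{H^r}\|g\|_{\HH^\rho}\big),\label{p1}\\
\|fg\|_{\HH^\rho}\lesssim\|f\|_{\HH^r}\|g\|_{\HH^\rho},\qquad
\|fg\|_{p,\rho}\lesssim\|f\|_{p_1,r}\|g\|_{p_2,\rho}\quad\Big(\frac1p=\frac1{p_1}+\frac1{p_2}\Big).\label{p2}
\end{gather}
\end{proposition}

\begin{proof}
The first claim holds because $\la k_h\ra^{-r}\la k_3\ra^{-1}\in\ell^2(\Z^3)$.

If $k+l+m=0$, the two largest of $\la k\ra,\la l\ra,\la m\ra$ are comparable. Since $|\rho|\le r$, this gives
\[
\la k\ra^{-r}\la l\ra^{-\rho}\la m\ra^{\rho}\lesssim\la k_h\ra^{-r}+\la l_h\ra^{-r}+\la m_h\ra^{-r}.
\]
For nonnegative sequences on $\Z^d$, the inequalities of Young and Cauchy--Schwarz give
\[
\sum_{k+l+m=0}\theta\,a_kb_lc_m\le\|\theta\|_{\ell^2}\|a\|_{\ell^2}\|b\|_{\ell^2}\|c\|_{\ell^2},
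\]
where $\theta$ is evaluated at any one of $k,l,m$. Apply this first in the vertical frequencies, with $\theta=\la k_3\ra^{-1}$ or $\la l_3\ra^{-1}$, and then in the horizontal frequencies, with $\theta=\la\cdot\ra^{-r}$. By duality we obtain \eqref{p1}.

The first inequality in \eqref{p2} follows from \eqref{p1} and the Leibniz rule. It implies the second, because by H\"older's inequality the Fourier coefficients of $[fg]_p$ are bounded by those of $[f]_{p_1}[g]_{p_2}$.
\end{proof}

From now on $s>2$, and we use Proposition \ref{product} with $r=s-1$.

\begin{proposition}\label{comp}
There is $\delta_0>0$ such that, if $\|\eta\|_{\HH^s},\|\eta'\|_{\HH^s}\le\delta_0$, then $X=\id+\eta$ and $X'=\id+\eta'$ are $C^1$ diffeomorphisms of $\T^3$, and
\begin{align}
\|f\circ X\|_{H^\rho}&\simeq\|f\|_{H^\rho}, &&0\le\rho\le s,\label{c1}\\
\|f\circ X-f\circ X'\|_{H^\rho}&\lesssim\|f\|_{H^s}\|\eta-\eta'\|_{\HH^\rho}, &&0\le\rho\le s-1,\label{c2}\\
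\|f\circ X\|_{\HH^s}&\lesssim\Lambda\|f\|_{H^{s+1}}.\label{c3}
\end{align}
For fixed $f\in H^s$, the map $\eta\mapsto f\circ X$ is continuous from this ball to $H^s$.
\end{proposition}

\begin{proof}
The matrix $\nabla\eta$ is continuous and small, so $X$ is a diffeomorphism. By \eqref{p1}, multiplication by $\nabla X$ is an isomorphism of $H^\rho$ for $|\rho|\le s-1$. For $\rho=0,1$, \eqref{c1} follows by a change of variables, and for $0<\rho<1$ by interpolation, applied to $X$ and $X^{-1}$. The identity $\nabla(f\circ X)=(\nabla f\circ X)\nabla X$ carries \eqref{c1} from $\rho-1$ to $\rho$ as long as $\rho\le s$.

For \eqref{c2}, put $X_\theta=\theta X+(1-\theta)X'$, write
\[
f\circ X-f\circ X'=\int_0^1(\nabla f\circ X_\theta)(\eta-\eta')\,d\theta,
\]
and use \eqref{p1} and \eqref{c1}. For \eqref{c3}, use $\partial_3(f\circ X)=(\nabla f\circ X)(e_3+\partial_3\eta)$ and the fact that $H^s$ is an algebra. For smooth $f$, the continuity follows from the chain rule, \eqref{p1}, and \eqref{c2} applied to $f$ and $\nabla f$. It extends to $f\in H^s$ by density and \eqref{c1}.
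\end{proof}

\begin{proposition}\label{straight}
Let $\|b_0\|_{H^s}\le\varepsilon$ with $\varepsilon$ small. Then the drift $V$ is well defined. There are a diffeomorphism $X_0=\id+\eta_0$ and a function $\beta(y_h)$ such that
\begin{gather}
B_0\circ X_0=\beta\,\partial_3X_0+V,\label{s1}\\
\|\eta_0\|_{H^s}+\|\partial_3\eta_0\|_{H^s}+\|\beta-1\|_{H^s}+\|V\|_{H^s}\lesssim\varepsilon.\label{s2}
\end{gather}
Here $V=V(y_h)$ is regarded as a horizontal vector in $\R^3$.
\end{proposition}

\begin{proof}
In this proof we take $\Lambda=1$. For $\|\eta\|_{\HH^s}\le\delta_0$, set
\[
g=b_0\circ(\id+\eta),\qquad \mathcal T\eta=\int_0^{y_3}(g-\bar g)(y_h,z)\,dz-\bar g_3\,\eta .
\]
Fourier series show that the integral is a bounded operator from $H^\rho$ to $\HH^\rho$ for $\rho\ge0$. By \eqref{p2}, \eqref{c1} and \eqref{c2},
\[
\|\mathcal T\eta\|_{\HH^s}\lesssim\varepsilon,\qquad \|\mathcal T\eta-\mathcal T\eta'\|_{\HH^0}\lesssim\varepsilon\|\eta-\eta'\|_{\HH^0}.
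\]
A closed ball of $\HH^s$ is complete for the $\HH^0$ distance, so $\mathcal T$ has a fixed point $\eta_0$. Put $\beta=1+\bar g_3$ and $V=\bar g_h$. Then $\beta\eta_0=\int_0^{y_3}(g-\bar g)\,dz$, which gives \eqref{s1} and \eqref{s2}.

The curve $X_0(x_h,\cdot)$ is tangent to $B_0-V(x_h)$ and joins $(x_h,0)$ to $(x_h,2\pi)$. So $a=V(x_h)$ closes the solution of \eqref{lines}. To see that no other value does, let $d$ be the difference of the solutions with parameters $a$ and $\tilde a$. Then
\[
|d'(z)-(\tilde a-a)|\lesssim\varepsilon|\tilde a-a|+\|\nabla_hb_0(\cdot,z)\|_{L^\infty}|d(z)|,\qquad d(0)=0 .
\]
Since $\int_0^{2\pi}\|\nabla_hb_0(\cdot,z)\|_{L^\infty}dz\lesssim\varepsilon$, Gronwall's inequality gives $d(2\pi)=2\pi(\tilde a-a)+O(\varepsilon|\tilde a-a|)$. This vanishes only if $\tilde a=a$.
\end{proof}

We now rewrite the system. Let
\[
X=\Phi_t\circ X_0=\id+\eta,\qquad v=\eta_t=u\circ X,\qquad q=p\circ X,
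\]
\[
F=\nabla X,\qquad J=\det F,\qquad A=JF^{-1},\qquad G=J^{-1}AA^\top .
\]
We denote by $F_0,A_0$ the values at $t=0$ and by $\II$ the identity matrix. The Jacobian $J$ does not depend on $t$, but it need not equal $1$. Set
\[
w=FF_0^{-1}V,\qquad h=\partial_3\eta+\beta^{-1}w,\qquad W=A_0V .
\]
By \eqref{frozen} and \eqref{s1},
\begin{equation}\label{BX}
B\circ X=\beta(e_3+h),\qquad A(B\circ X)=J\beta e_3+W,\qquad w_t=(\nabla u\circ X)w,\quad w(0)=V .
\end{equation}
Consequently
\begin{equation}\label{lorentz}
J(B\cdot\nabla B)\circ X=(J\beta\partial_3+W\cdot\nabla)(B\circ X)=J\beta^2\partial_3h+W\cdot\nabla(b\circ X).
\end{equation}
Using Piola's identity $J(\dv g)\circ X=\dv(A\,g\circ X)$, we obtain
\begin{equation}\label{lag}
\begin{cases}
v_t-\Delta v-\partial_3h+\nabla q=f+R_1,\\
h_t=\partial_3v+R_2,
\end{cases}
\end{equation}
where $R_1=W\cdot\nabla(b\circ X)$, $R_2=\beta^{-1}w_t$ and
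\[
f=(1-J)v_t+\partial_i\big((G-\II)_{ij}\partial_jv\big)+(\II-A^\top)\nabla q+(J\beta^2-1)\partial_3h .
\]

Piola's identity also shows that the columns of $A$ are divergence free, and that $\dv(Av)=\dv(A\,B\circ X)=0$. By \eqref{BX}, it follows that $\dv(Ah)=W\cdot\nabla\beta^{-1}$. With $R_3=\partial_3W\cdot\nabla\beta^{-1}$, we therefore have
\begin{equation}\label{constraints}
\begin{split}
\dv v&=\operatorname{tr}\big((\II-A)\nabla v\big),\\
\dv v_t&=\dv\big((\II-A)v_t-A_tv\big),\\
\dv\partial_3h&=\dv\big((\II-A)\partial_3h-(\partial_3A)h\big)+R_3 .
\end{split}
\end{equation}
Finally, $\int Jv\,dy=\int u\,dx=0$, so that
\begin{equation}\label{means}
\int v\,dy=\int(1-J)v\,dy,\qquad \int v_t\,dy=\int(1-J)v_t\,dy .
\end{equation}

We now fix the weight and the time scale:
\[
\Lambda=\frac{\varepsilon_0}{\varepsilon},\qquad T_0=\frac{\varepsilon_0^2}{\varepsilon\omega}\in(0,\infty].
\]
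Let $r_0=\max(0,3-s)$. For $\rho\in[r_0,s]$ we have $|\rho-1|,|\rho-2|\le s-1$, so Proposition \ref{product} applies at both of these levels. For $I=[t_0,T]$ we define
\begin{align*}
D_\rho(t)&=\|v(t)\|_{\HH^{\rho-2}}+\Lambda\|h(t)\|_{H^\rho},\\
\MM_\rho(I)&=\|v\|_{1,\rho}+\|v_t\|_{1,\rho-2}+\|\partial_3h\|_{1,\rho-2}+\|\nabla q\|_{1,\rho-2},\\
\SSS(T)&=\int_0^T\big(\|R_1\|_{\HH^{s-2}}+\Lambda\|R_2\|_{H^s}+\Lambda\|R_3\|_{H^{s-2}}\big)\,dt,\\
E(T)&=\varepsilon_0+\MM_s([0,T])+\SSS(T).
\end{align*}
If $\omega=0$, then $\SSS=0$ and $h=\partial_3\eta$. In general, \eqref{s2} and Propositions \ref{product} and \ref{comp} give
\begin{equation}\label{initial}
\|\eta_0\|_{\HH^s}+D_s(0)\lesssim\varepsilon_0,\qquad \|W\|_{\HH^{s-1}}\lesssim\omega,\qquad \|\partial_3W\|_{H^{s-1}}\lesssim\varepsilon\omega .
\end{equation}
Since $\omega\lesssim\varepsilon$, for $T\le T_0$ we have
\begin{equation}\label{time}
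\omega T\le\varepsilon_0\Lambda,\qquad \omega\sqrt T\lesssim\varepsilon_0 .
\end{equation}

Let us check that these energies are finite. By \eqref{c3}, $\eta=\eta_0+(\Phi_t-\id)\circ X_0$ belongs to $C([0,T_*);\HH^s)$. Suppose that $\|\eta\|_{\HH^s}\le\delta_0$ on $[0,T]$, where $T<T_*$. Proposition \ref{comp} then gives
\[
v\in L^2\HH^s,\qquad v_t=(u_t+u\cdot\nabla u)\circ X\in L^2H^{s-1},\qquad h,q\in L^\infty H^s .
\]
The linear equation for $w$ in \eqref{BX} gives $w_t\in L^2H^s$. Hence $E$ is finite and continuous on $[0,T]$, and $E(0)=\varepsilon_0$.

\subsection{\textit{A priori} estimate}

In this subsection we assume that
\begin{equation}\label{boot}
T<T_*,\qquad T\le T_0,\qquad E=E(T)\le\delta,
\end{equation}
where $\delta>0$ is small and depends only on $s$. We write $\SSS=\SSS(T)$. We first record which norms the energies control.

\begin{lemma}\label{lem1}
For $\rho\in[r_0,s]$ and $I=[t_0,T]\subset[0,T]$,
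\begin{equation}\label{l11}
\|v\|_{\infty,\rho-2}+\Lambda\|[h]_\infty\|_{H^\rho}+\|v\|_{2,\rho-1}+\|h-\bar h\|_{2,\rho-1}\lesssim D_\rho(t_0)+\MM_\rho(I)+\SSS .
\end{equation}
On $[0,T]$ we have
\begin{gather}
\|\eta\|_{\infty,s}+\|h\|_{2,s-1}+\|\partial_3\eta\|_{2,s-1}+\|\nabla u\|_{L^1L^\infty}\lesssim E,\label{l12}\\
\|(u,b,w)\|_{L^\infty H^s}+\|\nabla u\|_{L^2H^s}\lesssim\Lambda^{-1}E .\label{l13}
\end{gather}
\end{lemma}

\begin{proof}
The first two terms in \eqref{l11} are bounded by integrating $v_t$ and $h_t=\partial_3v+R_2$ in time at each frequency. For the other two, H\"older's inequality in $t$ and the Cauchy--Schwarz inequality in $k$ give
\[
\|v\|_{2,\rho-1}^2\le\|v\|_{\infty,\rho-2}\|v\|_{1,\rho},\qquad
\|h-\bar h\|_{2,\rho-1}^2\lesssim\Lambda\|[h]_\infty\|_{H^\rho}\|\partial_3h\|_{1,\rho-2}.
\]

Next, $\|\eta\|_{\infty,s}\le\|\eta_0\|_{\HH^s}+\|v\|_{1,s}\lesssim E$. We take $\delta$ so small that this norm is at most $\delta_0/2$. By \eqref{p2} and power series,
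\begin{equation}\label{coef}
\big\|\big(J^{\pm1}-1,\ J\beta^2-1,\ F^{\pm1}-\II,\ A-\II,\ G-\II\big)\big\|_{\infty,s-1}\lesssim E .
\end{equation}
In particular $\|w(t)\|_{\HH^{s-1}}\lesssim\omega$, so $\|w\|_{2,s-1}\lesssim\varepsilon_0$ by \eqref{time}. Since $\bar h=\beta^{-1}\bar w$ and $\partial_3\eta=h-\beta^{-1}w$, the estimate \eqref{l11} bounds the second and third terms in \eqref{l12}. For the fourth,
\[
\|\nabla u\|_{L^1L^\infty}\lesssim\sum_k\|\widehat{\nabla v}(\cdot,k)\|_{L^1}\lesssim\|v\|_{1,s}.
\]

The bound \eqref{l13} for $b$ follows from $b\circ X=(\beta-1)e_3+\beta h$, \eqref{l11} and \eqref{c1}. The bound for $w$ follows from $w_t=\beta R_2$. By \eqref{lorentz} and \eqref{time},
\[
\|B\cdot\nabla B\|_{L^2H^{s-1}}\lesssim\|\partial_3h\|_{L^2H^{s-1}}+\omega\sqrt T\|b\|_{L^\infty H^s}\lesssim\Lambda^{-1}E .
\]
Since $u$ has zero mean, the second equation of \eqref{mhd} gives
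\[
\frac{d}{dt}\|u\|_{H^s}^2+\|\nabla u\|_{H^s}^2\lesssim\|u\|_{H^s}\|\nabla u\|_{H^s}^2+\|B\cdot\nabla B\|_{H^{s-1}}^2 .
\]
The first term on the right is absorbed as long as $\|u\|_{H^s}$ is small. A continuity argument gives \eqref{l13} for $u$.
\end{proof}

Next we estimate the source terms caused by the drift.

\begin{lemma}\label{lem2}
Under \eqref{boot}, we have $\SSS\lesssim E^2$.
\end{lemma}

\begin{proof}
We have $\partial_3R_1=\partial_3W\cdot\nabla(b\circ X)+W\cdot\nabla(\beta\partial_3h)$. By \eqref{p1} with weight $1$, the product of two functions in $H^{s-1}$ lies in $H^{s-2}$. Hence, by \eqref{initial} and \eqref{p1},
\[
\|R_1\|_{\HH^{s-2}}\lesssim(\omega+\Lambda\varepsilon\omega)\|b\|_{H^s}+\Lambda\omega\|\partial_3h\|_{H^{s-1}}\lesssim\omega\Lambda^{-1}E+\omega\|h\|_{\HH^{s-1}} .
\]
By \eqref{time} and \eqref{l12}, the integral of the right side over $[0,T]$ is $O(\varepsilon_0E)$.

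For $R_2$, \eqref{BX} and the usual product estimate in $H^s\cap L^\infty$ give
\[
\|R_2\|_{H^s}\lesssim\|\nabla u\|_{L^\infty}\|w\|_{H^s}+\omega\|\nabla u\|_{H^s}.
\]
By Lemma \ref{lem1}, $\Lambda\|R_2\|_{L^1H^s}\lesssim E^2+\omega\sqrt T\,E\lesssim E^2$.

Finally, $\nabla\beta^{-1}$ does not depend on $y_3$, so $\|R_3\|_{H^{s-1}}\lesssim\varepsilon^2\omega$ by \eqref{p1}. Its contribution to $\SSS$ is at most a constant times $\Lambda T\varepsilon^2\omega\le\varepsilon_0^3$. Since $\varepsilon_0\le E$, the lemma follows.
\end{proof}

The main estimate is the following.

\begin{lemma}\label{lem3}
Under \eqref{boot}, for $\rho\in[r_0,s]$ and $I=[t_0,T]\subset[0,T]$,
\[
\MM_\rho(I)\lesssim D_\rho(t_0)+E\,\|\partial_3\eta\|_{2,\rho-1}+\SSS .
\]
\end{lemma}

\begin{proof}
\step{1} We estimate the divergence free parts. Fix $k\ne0$ and let $\mathsf v,\mathsf f$ be the $k$-th Fourier coefficients of $\PP v$ and $\PP(f+R_1)$. If $k_3\ne0$, write those of $\PP h$ and $\PP R_2$ as $ik_3\mathsf z$ and $ik_3\mathsf g$. Then \eqref{lag} becomes
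\[
\mathsf v'+|k|^2\mathsf v+k_3^2\mathsf z=\mathsf f,\qquad \mathsf z'=\mathsf v+\mathsf g .
\]
Let $\lambda_\pm$ be the roots of $\lambda^2-|k|^2\lambda+k_3^2$, labelled so that $\operatorname{Re}\lambda_+\ge|k|^2/2$. They are either positive, or conjugate with modulus $|k_3|\le|k|^2$. In both cases $|\lambda_\pm|\le|k|^2$ and $|\lambda_\pm|\le2\operatorname{Re}\lambda_\pm$. The function $\mathsf y=\mathsf v+\lambda_-\mathsf z$ satisfies
\[
\mathsf y'+\lambda_+\mathsf y=\mathsf f+\lambda_-\mathsf g,\qquad \mathsf z'+\lambda_-\mathsf z=\mathsf y+\mathsf g .
\]
With norms in $L^1(I)$, Duhamel's formula gives
\[
|k|^2\|\mathsf y\|\lesssim|\mathsf y(t_0)|+\|\mathsf f\|+|k|^2\|\mathsf g\|,\qquad
|\lambda_-|\|\mathsf z\|\lesssim|\mathsf z(t_0)|+\|\mathsf y\|+\|\mathsf g\| .
\]
Since $k_3^2\le|k|^2|\lambda_-|$, we conclude that
\[
\|\mathsf v'\|+|k|^2\|\mathsf v\|+k_3^2\|\mathsf z\|\lesssim|\mathsf v(t_0)|+\|\mathsf f\|+|k|^2\big(|\mathsf z(t_0)|+\|\mathsf g\|\big).
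\]
If $k_3=0$, then $\mathsf v'+|k|^2\mathsf v=\mathsf f$, and the same bound holds without the terms in $\mathsf z$ and $\mathsf g$.

We multiply by $\la\Lambda k_3\ra\la k\ra^{\rho-2}$ and take the $\ell^2$ norm. Note that $\la\Lambda k_3\ra\le2\Lambda|k_3|$ for $k_3\neq0$, and that $\|f\|_{1,\rho-2}\lesssim E\MM_\rho$ by \eqref{p2} and \eqref{coef}. Thus
\begin{equation}\label{Ppart}
\|\PP v\|_{1,\rho}+\|\PP v_t\|_{1,\rho-2}+\|\PP\partial_3h\|_{1,\rho-2}\lesssim D_\rho(t_0)+E\MM_\rho+\SSS .
\end{equation}

\step{2} We estimate the gradient parts and the means. The entries of $A$ are quadratic polynomials in $F$. Hence
\[
\|A_t\|_{1,s-1}\lesssim\|v\|_{1,s}\le E,\qquad \|\partial_3A\|_{2,\rho-2}\lesssim\|\partial_3\eta\|_{2,\rho-1}.
\]
By \eqref{constraints}, \eqref{p2} and Lemma \ref{lem1},
\begin{align*}
\|\QQ v\|_{1,\rho}&\lesssim E\|\nabla v\|_{1,\rho-1}\lesssim E\MM_\rho,\\
\|\QQ v_t\|_{1,\rho-2}&\lesssim E\MM_\rho+\|A_t\|_{1,s-1}\|v\|_{\infty,\rho-2}\lesssim E\big(\MM_\rho+D_\rho(t_0)+\SSS\big),\\
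\|\QQ\partial_3h\|_{1,\rho-2}&\lesssim E\MM_\rho+\|h\|_{2,s-1}\|\partial_3A\|_{2,\rho-2}+\SSS\lesssim E\MM_\rho+E\|\partial_3\eta\|_{2,\rho-1}+\SSS .
\end{align*}
By \eqref{means}, the means of $v$ and $v_t$ are $O(E\MM_\rho)$ in $L^1(I)$. The mean of $\partial_3h$ is zero.

We add these bounds to \eqref{Ppart} and estimate $\nabla q$ from the first equation of \eqref{lag}. For small $\delta$ the term $E\MM_\rho$ is absorbed, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

\step{1} \emph{Proof of} (i). Under \eqref{boot}, Lemmas \ref{lem1}--\ref{lem3} and \eqref{initial} give
\[
E(T)\le C_1\varepsilon_0+C_1E(T)^2,\qquad \sup_{[0,T]}\|\eta\|_{\HH^s}\le\delta_0/2,
\]
where $C_1\ge1$ depends only on $s$. Choose $\varepsilon_0$ with $2C_1\varepsilon_0<\delta$ and $4C_1^2\varepsilon_0<1$. By the continuity of $E$ and $\eta$, we get $E(T)\le2C_1\varepsilon_0$ for all $T\le T_0$ with $T<T_*$. Since $\Lambda^{-1}\varepsilon_0=\varepsilon$, \eqref{l13} gives \eqref{stab}. The solution therefore continues up to $T_0$, and (i) holds with $c=\varepsilon_0^2$.

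\step{2} \emph{Proof of} (ii). Let $\omega=0$. Then $T_0=\infty$, $\SSS=0$, $h=\partial_3\eta$ and $\bar h=0$. In particular $\Lambda\|h\|_{H^{\rho-1}}\le\|h\|_{\HH^{\rho-1}}$. We insert \eqref{l11} in Lemma \ref{lem3} and absorb the term $E\MM_\rho$, decreasing $\varepsilon_0$ if necessary. Using \eqref{l11} once more, we obtain for $\rho\in[r_0,s]$
\begin{equation}\label{tail}
\MM_\rho([t,\infty))+\sup_{\tau\ge t}D_\rho(\tau)+\Big(\int_t^\infty D_{\rho-1}^2\,d\tau\Big)^{1/2}\lesssim D_\rho(t).
\end{equation}
So there is $\tau\in[t,2t]$ with $D_{\rho-1}(\tau)\lesssim t^{-1/2}D_\rho(t)$. If $0\le\theta\le1$ and $\rho-\theta\ge r_0$, then \eqref{tail} and interpolation give
\[
D_{\rho-\theta}(2t)\lesssim D_{\rho-\theta}(\tau)\lesssim t^{-\theta/2}D_\rho(t).
\]
Finitely many such steps, starting from $\rho=s$, yield
\begin{equation}\label{Ddecay}
D_r(t)\lesssim\varepsilon_0(1+t)^{-(s-r)/2},\qquad r_0\le r\le s .
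\end{equation}

By dominated convergence, the norm $\|v\|_{1,s}$ on $[t,\infty)$ tends to zero. Hence $\eta(t)$ has a limit $\eta_\infty$ in $\HH^s$, and $\|\eta(t)-\eta_\infty\|_{\HH^r}\lesssim D_r(t)$ by \eqref{tail}. By \eqref{Ddecay}, $\partial_3\eta_\infty=0$. Thus $X_\infty=\id+\eta_\infty$ commutes with vertical translations, and $\beta_\infty=\beta\circ X_\infty^{-1}$ is a positive function of $x_h$ alone. With $B_\infty=\beta_\infty e_3$ we have $\|B_\infty-e_3\|_{H^s}\lesssim\varepsilon$ and
\[
(B-B_\infty)\circ X=\beta h+(B_\infty-e_3)\circ X_\infty-(B_\infty-e_3)\circ X .
\]
By Proposition \ref{comp}, $B\to B_\infty$ in $H^s$, and
\[
\|B-B_\infty\|_{H^r}\lesssim(\Lambda^{-1}+\varepsilon)D_r(t),\qquad r_0\le r\le s-1 .
\]
This proves \eqref{decay} for $B$ when $r\le s-1$. The remaining values of $r$ follow by interpolation.

Since $\dv(B_\infty\otimes B_\infty)=0$, the force in \eqref{mhd} equals $\dv(B\otimes B-B_\infty\otimes B_\infty)$. Hence, for $0\le r\le s$,
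\[
\frac{d}{dt}\|u\|_{H^r}^2+\|\nabla u\|_{H^r}^2\lesssim\varepsilon^2\|u\|_{H^r}^2+\|B-B_\infty\|_{H^r}^2 .
\]
The inequalities of Poincar\'e and Gronwall give the claims for $u$.

\step{3} \emph{Proof of} (iii). The mean of $B$ is conserved, so it equals $\alpha e_3$ with $\alpha>0$, and the limit field points upward. Write $B(t)=\alpha e_3+\nabla\times\Psi(t)$ with $\Psi(t)\in H^{s+1}\subset C^1$.

By a loop we mean a $C^1$ curve $\gamma$ in $\R^3$ with $\gamma(z+2\pi)=\gamma(z)+2\pi e_3$. Its action is the integral over one period
\[
\mathcal A_t(\gamma)=\int_\gamma\big(\Psi(t)\cdot dx+\alpha x_1\,dx_2\big).
\]
It is unchanged by reparametrization and by translations in $2\pi\Z^3$. For a $C^1$ family of loops $\gamma_\theta$, Stokes' theorem gives
\begin{equation}\label{stokes}
\mathcal A_t(\gamma_1)-\mathcal A_t(\gamma_0)=\int_0^1\!\!\int_0^{2\pi}\det\big(B(t,\gamma_\theta),\partial_\theta\gamma_\theta,\partial_z\gamma_\theta\big)\,dz\,d\theta .
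\end{equation}
By \eqref{frozen} and $\det\nabla\Phi_t=1$, the right side is constant in time if the loops are transported by $\Phi_t$.

The function $S(x_h)=\mathcal A_0(X_0(x_h,\cdot))$ belongs to $C^1(\T^2)$. By \eqref{stokes} and \eqref{s1}, for $i=1,2$,
\[
\partial_iS=\int_0^{2\pi}\det(V,\partial_iX_0,\partial_3X_0)\,dy_3=2\pi\det(V,e_i,e_3)+O(\varepsilon|V|).
\]
Hence $|\nabla S|\ge|V|$. In particular $V$ vanishes at a maximum point and at a minimum point of $S$. The corresponding loops $\gamma^+,\gamma^-$ are field lines of $B_0$, and for all $t$
\[
\max S-\min S=\mathcal A_t(\Phi_t\circ\gamma^+)-\mathcal A_t(\Phi_t\circ\gamma^-).
\]
The loops $\Phi_{t_j}\circ\gamma^\pm$ are field lines of $B(t_j)$. For large $j$ they are therefore graphs over $x_3$, with slopes tending to zero uniformly. After a lattice translation they lie at a bounded distance from each other. Join the two graphs by the linear homotopy. In \eqref{stokes} the three vectors are then bounded, and the horizontal parts of the first and third tend to zero. Thus $\max S=\min S$, and $V\equiv0$. \qed

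\subsection{Proof of Theorem \ref{thm2}}

Both parts rest on the fact that a wave packet whose phase is constant along field lines is transported without damping.

\begin{lemma}\label{packet}
Let $s>3/2$ and let $(u,B)$ be a smooth solution of \eqref{mhd} on $[0,T]$. For $\lambda\in\mathbb N$, let
\[
\zeta^\lambda=\lambda^{-s}a\cos(\lambda\phi)+\lambda^{-s-1}\tilde a\sin(\lambda\phi)
\]
be divergence free solutions of $\zeta_t+u\cdot\nabla\zeta=\zeta\cdot\nabla u$. Here $a,\tilde a,\phi$ are smooth and independent of $\lambda$. The phase $\phi$, with values in $\R/2\pi\Z$, is defined near the supports of $a,\tilde a$, and satisfies $\nabla\phi\ne0$ and $B\cdot\nabla\phi=0$. Then
\[
\limsup_{\lambda\to\infty}\|\zeta^\lambda(0)\|_{H^s}\le\|a(0)\|_{L^2}\sup_{\operatorname{supp}a(0)}|\nabla\phi(0)|^s .
\]
If the solutions $(u^\lambda,B^\lambda)$ with data $(u_0,B_0+\zeta^\lambda(0))$ exist on $[0,T]$ for large $\lambda$, then
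\[
\liminf_{\lambda\to\infty}\|B^\lambda(T)-e_3\|_{H^s}\ge\frac12\|a(T)\|_{L^2}\inf_{\operatorname{supp}a(T)}|\nabla\phi(T)|^s .
\]
\end{lemma}

\begin{proof}
Fix an integer $m>s/2$. We have
\[
(1-\Delta)^m\big(a\cos(\lambda\phi)\big)=(\lambda|\nabla\phi|)^{2m}a\cos(\lambda\phi)+O(\lambda^{2m-1}).
\]
Interpolation between $L^2$ and $H^{2m}$ gives the first claim.

The pair $(u,B+\zeta^\lambda)$ solves the first equation of \eqref{mhd} exactly. It solves the second up to the error
\[
\mathcal R=B\cdot\nabla\zeta^\lambda+\zeta^\lambda\cdot\nabla B+\dv(\zeta^\lambda\otimes\zeta^\lambda).
\]
Since $B\cdot\nabla\phi=0$, the first two terms oscillate with amplitude $O(\lambda^{-s})$. One integration by parts shows that they are $O(\lambda^{-s-1})$ in $H^{-1}$. The last term is $O(\lambda^{-2s})$ in $H^{-1}$.

Let $d=(u^\lambda-u,\ B^\lambda-B-\zeta^\lambda)$. In the $L^2$ estimate for $d$, the terms containing $u^\lambda\cdot\nabla$ and $B^\lambda\cdot\nabla$ cancel, and the viscosity absorbs the gradient paired with $\mathcal R$. Thus
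\[
\frac{d}{dt}\|d\|_{L^2}^2\lesssim\big(1+\|\nabla(u,B+\zeta^\lambda)\|_{L^\infty}\big)\|d\|_{L^2}^2+\|\mathcal R\|_{H^{-1}}^2 .
\]
The coefficient is bounded uniformly in $\lambda$, so $\|d(T)\|_{L^2}=O(\lambda^{-s-1})$.

At time $T$, let $\kappa$ be the infimum of $|\nabla\phi|$ on the support of $a$, and put $g=(\lambda|\nabla\phi|)^{-2m}a\cos(\lambda\phi)$. Then $(1-\Delta)^mg=a\cos(\lambda\phi)+O(\lambda^{-1})$. Interpolation gives
\[
\|g\|_{H^{2m-s}}\le(\lambda\kappa)^{-s}\big(\|a\|_{L^2}+o(1)\big).
\]
The pairing of the smooth field $b(T)$ with $(1-\Delta)^mg$ is $O(\lambda^{-2m})$. Therefore
\[
\lambda^s\int(B^\lambda(T)-e_3)\cdot(1-\Delta)^mg\,dx\longrightarrow\frac12\|a\|_{L^2}^2 .
\]
The left side is at most $\lambda^s\|B^\lambda(T)-e_3\|_{H^s}\|g\|_{H^{2m-s}}$, which proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}\,(i)]
For any smooth function $f(x_2)$, the fields
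\[
u=U(t,x_2)\cos x_1\,e_3,\qquad B=f(x_2)e_1+\big(1+Z(t,x_2)\sin x_1\big)e_3
\]
solve \eqref{mhd}, provided that
\[
U_t+(1-\partial_2^2)U=fZ,\qquad Z_t=-fU .
\]
This linear system has global smooth solutions. By \eqref{lines}, the drift is $V=fe_1$.

Take $U(0)=0$, $Z(0)=\sigma$ and $f=\kappa\sin x_2$. Here $\sigma$ is a small fixed multiple of $\varepsilon$, and $\kappa>0$ is chosen so that $\|f\|_{H^{s-1}(\T^2)}=\omega_0/2$. The energy identity gives $\|Z\|_{L^2}\lesssim\sigma$. The two equations then give $\|U\|_{L^2}\lesssim\kappa\sigma$ and $\|Z-\sigma\|_{L^2}\lesssim\kappa^2\sigma t$. Let $Y=\int_0^tU\,d\tau$. Integrating the equation for $U$ in time, we find
\[
\big\|Y(T)-\tfrac12\sigma\kappa T\sin x_2\big\|_{L^2}\lesssim\sigma\kappa+\sigma\kappa^3T^2 .
\]
If $c_1$ is small, it follows that $\|Y(T)\|_{L^2}\gtrsim\sigma\kappa T$ in the stated range of $T$.

Apply Lemma \ref{packet} with $\phi=x_2$, $\tilde a=0$ and $a=\sigma(e_1-Y\sin x_1\,e_3)$. The perturbed datum has the same form as before, with $f$ replaced by $f+\sigma\lambda^{-s}\cos(\lambda x_2)$. So its solution is global. For large $\lambda$ it has size at most $\varepsilon$, and $\omega_0/2\le\omega\le\omega_0$. By the lemma, its $H^s$ norm at time $T$ is at least a constant times $\sigma^2\kappa T\simeq\varepsilon^2\omega_0T$.
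\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}\,(ii)]
Suppose that the claim fails for some $\varepsilon,M$. Then every smooth datum $(0,B_0)$ with mean $e_3$, with the symmetry \eqref{sym} and with $\|b_0\|_{H^s}\le\varepsilon$ has a global solution with $\|u\|_{H^s}+\|b\|_{H^s}\le M$. By uniqueness, the symmetry persists. Put $K_0=3(24M/\varepsilon)^{1/s}$, and choose $K>0$ with $e^{2K}>K_0^2$.

\step{1} \emph{The data.} Let $\vartheta$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $R\ge1$ define on $\R^2$
\[
\mathcal V=(\partial_2,-\partial_1)\Big(Kx_1x_2\,\vartheta\big(R^{-1}\log(1/|x_h|)\big)\Big).
\]
This field is smooth, divergence free and supported in the unit disc. It equals $(Kx_1,-Kx_2)$ near the origin, so its time-$2$ flow $\Theta$ satisfies $|\nabla\Theta(0)|=e^{2K}$. Moreover $\nabla^2\mathcal V$ is supported in $e^{-2R}\le|x_h|\le e^{-R}$, where it is $O(K/(R|x_h|))$. Hence $\|\mathcal V\|_{H^2}\lesssim KR^{-1/2}$.

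For large $N$ let $L=\lfloor N^{2-s}\rfloor$. Let $\mathcal V_N$ be the $2\pi/L$-periodic extension of $N^{-1}\mathcal V(Nx_h)$, and set
\[
b_0=\sin x_3\,(\mathcal V_N(x_h),0).
\]
Then $\|b_0\|_{L^2}\lesssim LN^{-2}\|\mathcal V\|_{H^2}$ and $\|b_0\|_{H^2}\lesssim L\|\mathcal V\|_{H^2}$. By interpolation, $\|b_0\|_{H^s}\lesssim\|\mathcal V\|_{H^2}$. We fix $R$ so that $\|b_0\|_{H^s}\le\varepsilon/2$ for all $N$. From now on, constants may depend on $\varepsilon,M,\mathcal V$ but not on $N$.

The solution lives on the cell $\Omega=\Omega_h\times\T$, where $\Omega_h=(\R/\frac{2\pi}L\Z)^2$. We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$. The energy identity gives $\|b(t)\|_{L^2(\T^3)}\lesssim N^{-s}$. Interpolating with $\|b(t)\|_{H^s(\T^3)}\le M$, we obtain, uniformly in $t$ as $N\to\infty$,
\begin{equation}\label{cell}
\|b\|_2\lesssim N^{-2},\qquad \|\nabla b\|_2\lesssim N^{-1},\qquad \|b\|_\infty=o(1).
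\end{equation}
In particular we may assume that $\frac12\le B_3\le\frac32$.

\step{2} \emph{The deformation is bounded.} By symmetry, $\Phi_t$ preserves the planes $x_3=0$ and $x_3=\pi$. Denote its restrictions by $\varphi^0_t,\varphi^\pi_t:\R^2\to\R^2$. We claim that these maps and their inverses are $K_0$-Lipschitz.

Fix a point $x^*$ in one of the planes, and let $\mathsf F$ be the differential of the restriction at $x^*$. By symmetry $\nabla\Phi_t(x^*)=\operatorname{diag}(\mathsf F,1/\det\mathsf F)$. Since $B_0(x^*)=e_3$, \eqref{frozen} gives $\frac13\le\det\mathsf F\le3$.

Let $\xi\in\R^2$ be a unit vector. Near $x^*$, solve $B_0\cdot\nabla\phi=0$ with $\phi=\xi\cdot x_h$ on the plane, and put $\psi=\xi^\perp\cdot x_h$. Both functions are even with respect to the plane. Let $\chi$ be an even cutoff supported near $x^*$ with $\|\chi\|_{L^2}=\varepsilon/4$. Transport $\phi,\psi,\chi$ by the flow, and set
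\[
\zeta^\lambda=\lambda^{-s-1}\nabla\big(\chi\sin(\lambda\phi)\big)\times\nabla\psi .
\]
This field has zero mean and the symmetry of $B$. It satisfies the hypotheses of Lemma \ref{packet} with $a=\chi\nabla\phi\times\nabla\psi$, because $B\cdot\nabla\phi$ is also transported by the flow.

At $x^*$ and time $0$ we have $|\nabla\phi|=|\nabla\phi\times\nabla\psi|=1$. At $\Phi_t(x^*)$ and time $t$, these two quantities equal $|\mathsf F^{-\top}\xi|$ and $1/\det\mathsf F$. If the support of $\chi$ is small and $\lambda$ is large, the perturbed datum therefore has size at most $\varepsilon$, so its solution is bounded by $M$. Applying the lemma and then shrinking the support, we get
\[
M\ge\frac{\varepsilon}{24}|\mathsf F^{-\top}\xi|^s .
\]
Thus $|\mathsf F^{-1}|\le K_0/3$ and $|\mathsf F|=\det\mathsf F\,|\mathsf F^{-1}|\le K_0$, as claimed.

\step{3} \emph{The horizontal field relaxes.} We claim that for some time $t=t(N)$,
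\begin{equation}\label{relax}
\|b_h(t)\|_2^2=o(N^{-4}).
\end{equation}
For fixed $N$, choose $t_j\to\infty$ such that $b(t_j)$ converges uniformly and weakly in $H^s$ to some $b^*$. By the energy identity, $u\in L^2(0,\infty;H^1)$. Since $\|B_t\|_{H^{-1}}\lesssim\|u\|_{L^2}$ and $b$ is bounded in $H^s$, we have $b(t_j+\tau)\to b^*$ uniformly for $0\le\tau\le1$. Passing to the limit in the weak form of \eqref{mhd} on $[t_j,t_j+1]$, we find
\[
\partial_3b^*+b^*\cdot\nabla b^*=\nabla p^*,\qquad p^*=\Delta^{-1}\partial_i\partial_j(b^*_ib^*_j),\qquad \partial_3b^*=-\PP(b^*\cdot\nabla b^*).
\]
The field $b^*$ satisfies \eqref{cell}, and $b_h^*=0$ on $x_3=0$.

The Riesz transforms are bounded on $L^r(\Omega)$, $1<r<\infty$, uniformly in $L$, since $L^r(\Omega)$ is a subspace of $L^r(\T^3)$ with a proportional norm. Hence
\[
\|\partial_3b^*\|_2=o(N^{-1}),\qquad \|\partial_3b^*\|_{3/2}\lesssim\|b^*\|_6\|\nabla b^*\|_2,\qquad \|p^*\|_3\lesssim\|b^*\|_6^2 .
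\]
On a periodic box with sides $\ell_i$, one has
\[
\|g\|_6^3\lesssim\prod_{i=1}^3\big(\|\partial_ig\|_2+\ell_i^{-1}\|g\|_2\big).
\]
Indeed, the integral of $\sup_{x_i}|g|^4$ over the other two variables is at most $\|g\|_6^3(4\|\partial_ig\|_2+\ell_i^{-1}\|g\|_2)$, and by the Loomis--Whitney inequality the product of these three integrals is at least $\|g\|_6^{12}$. Since $L\le N$, we obtain $\|b^*\|_6^3=o(N^{-3})$.

Now multiply the horizontal part of the stationary equation by $b_h^*$ and integrate over $\Omega_h$. Using $\dv b^*=0$, we get
\[
\frac{d}{dx_3}\int_{\Omega_h}\frac{1+b_3^*}2\,|b_h^*|^2\,dx_h=\int_{\Omega_h}p^*\,\partial_3b_3^*\,dx_h .
\]
Integration from $x_3=0$ gives
\[
\|b_h^*\|_2^2\lesssim\|p^*\|_3\|\partial_3b^*\|_{3/2}\lesssim\|b^*\|_6^3\|\nabla b^*\|_2=o(N^{-4}).
\]
This proves \eqref{relax}, with $t=t_j$ for large $j$.

\step{4} \emph{The contradiction.} Let $t=t(N)$. Let $\Gamma_z$ be the map obtained by following the field lines of $B(t)$ from height $0$ to height $z$. Since $\dv B=0$, its Jacobian is a quotient of two values of $B_3$, so it lies in $[\frac13,3]$. From $\partial_z\Gamma_z=(b_h/B_3)(t,\Gamma_z,z)$ and \eqref{relax},
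\[
\int_{\Omega_h}|\Gamma_\pi(x_h)-x_h|^2\,dx_h\lesssim\|b_h(t)\|_2^2=o(N^{-4}).
\]
Let $P_N$ be the corresponding map for $B_0$, from height $0$ to height $\pi$. Since $\int_0^\pi\sin z\,dz=2$, we have $P_N(x_h)=N^{-1}\Theta(Nx_h)$ for $|x_h|<1/N$.

The flow carries field lines to field lines, so $\varphi^\pi_t\circ P_N=\Gamma_\pi\circ\varphi^0_t$. By Step 2, the map $H_N=(\varphi_t^\pi)^{-1}\circ\varphi_t^0$ is $K_0^2$-Lipschitz, and
\[
|P_N-H_N|\le K_0|\Gamma_\pi\circ\varphi_t^0-\varphi_t^0| .
\]
The Jacobian of $\varphi^0_t$ lies in $[\frac13,3]$. Therefore
\[
\int_{|y|<1}|\Theta(y)-NH_N(y/N)|^2\,dy=N^4\int_{|x_h|<1/N}|P_N-H_N|^2\,dx_h\longrightarrow0 .
\]
Hence $\Theta$ is $K_0^2$-Lipschitz on the unit disc. This contradicts $|\nabla\Theta(0)|=e^{2K}>K_0^2$.
\end{proof}

\end{document}
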